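\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newcommand{\E}{\mathscr{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[PDEs with arbitrary anisotropy]{Monotonicity formulae and rigidity results\\ for PDEs with arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded entire solutions of anisotropic elliptic equations, possibly singular or degenerate. Cozzi, Farina and Valdinoci proved a monotonicity formula and a Liouville theorem for them under a sign condition on the anisotropy.

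We prove monotonicity formulae that hold for every anisotropy, and we remove the sign condition from the Liouville theorem in all dimensions. We also show that the original formula is true if and only if the sign condition holds. For even anisotropies, we find all the smooth convex shapes on which the rescaled energy is monotone.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The problem and its setting}

This paper is concerned with the energy of entire solutions of quasilinear equations in an anisotropic medium. Cozzi, Farina and Valdinoci~\cite{CFV16} proved a monotonicity formula and a Liouville theorem for such solutions, under a sign condition on the anisotropy. That condition is very restrictive: in dimension three or more, only Euclidean norms satisfy it. Here we investigate what happens without it, and we obtain:
\begin{itemize}
\item monotonicity formulae which are valid for every anisotropy;
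\item a classification, showing that the sign condition is necessary for the formula of~\cite{CFV16} in its original form;
\item a lower energy bound of optimal order, and hence the Liouville theorem, for every anisotropy.
\end{itemize}

We keep the framework of~\cite{CFV16}. Let $n\ge2$, $\beta\in(0,1)$ and $F\in C^{2,\beta}_\loc(\R)$. Let $B\in C^{3,\beta}_\loc((0,\infty))\cap C^1([0,\infty))$ satisfy $B(0)=B'(0)=0$ and $B,B',B''>0$ in $(0,\infty)$. The anisotropy $H\in C^{3,\beta}_\loc(\R^n\setminus\{0\})$ is positive and positively $1$-homogeneous. It need not be even. We put $L:=B\circ H$. By a \emph{solution} we mean a weak solution of
\begin{equation}\label{eq}
\dive\big(\nabla L(\nabla u)\big)+F'(u)=0\quad\text{in }\R^n
\end{equation}
in one of the following two situations.
\begin{enumerate}[(A)]
\item For some $p>1$ and $\kappa\in[0,1)$, the eigenvalues of $\Hess L(\xi)$, $\xi\ne0$, lie between two fixed positive multiples of $(\kappa+|\xi|)^{p-2}$, and $u\in L^\infty(\R^n)\cap W^{1,p}_\loc(\R^n)$.
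\item $L\in C^{3,\beta}_\loc(\R^n)$ has positive definite Hessian, and $u\in W^{1,\infty}(\R^n)$.
\end{enumerate}
In both cases $H$ is \emph{uniformly elliptic}, that is, $\{H=1\}$ has positive principal curvatures. Conversely, any such $H$ is admissible in~(A) with $B(t)=t^2/2$; see~\cite[Theorem~1.5]{CFV16}.

Given a solution, let $u_*:=\inf u$, $u^*:=\sup u$ and $G:=\max_{[u_*,u^*]}F-F$. The energy density and the discrepancy are
$$
E(v):=L(\nabla v)+G(v),\qquad \lambda(v):=E(v)-B'(H(\nabla v))H(\nabla v).
$$
We write $E$ and $\lambda$ when $v=u$. We also use
$$
g(s):=\inf_{t>0}\frac{B(t)+G(s)}{t},\qquad w(x):=\int_{u_*}^{u(x)}g(s)\,ds .
$$
For instance, $g=\sqrt{2G}$ if $B(t)=t^2/2$. The dual function of $H$ is $H^*(x):=\sup_{\xi\neq0}\langle x,\xi\rangle/H(\xi)$, and $W_R:=\{H^*<R\}$ is the Wulff shape. For a bounded open convex set $K\ni0$ we define the rescaled energies
$$
\E_K(R):=\frac1{R^{n-1}}\int_{RK}E\,dx,\qquad \E:=\E_{W_1}.
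$$

\subsection{Monotonicity formulae}

For $H(\xi)=|\xi|$, the monotonicity of $\E$ is due to Modica~\cite{M89} and to Caffarelli, Garofalo and Seg\`ala~\cite{CGS94}. According to~\cite[Theorem~1.1]{CFV16}, $\E$ is non-decreasing whenever
\begin{equation}\label{S}
\sgn\langle\nabla H(\xi),\nabla H^*(x)\rangle=\sgn\langle\xi,x\rangle\quad\text{for all }\xi,x\ne0 .
\end{equation}
Pham~\cite{P26} proved the analogous statement for anisotropic minimal hypersurfaces. The lack of such a formula for general $H$ is a basic difficulty for anisotropic phase transitions; see De Rosa and Pigati~\cite{DP25}.

None of the next three theorems assumes~\eqref{S}. In the first one, the Wulff shape shrinks while the superlevel sets of $u$ expand.

\begin{theorem}\label{dil}
Let $u$ be a solution, and set $u^r(x):=\max_{z\in\overline{W_1}}u(x+rz)$. Then, for every $R>0$, the function
$$
r\longmapsto\int_{W_{R-r}}B(H(\nabla u^r))+G(u^r)\,dx
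$$
is non-increasing in $[0,R]$.
\end{theorem}

This is a diffuse version of the fact, familiar from~\cite{HK78}, that the parallel hypersurfaces of a minimal hypersurface have smaller area.

In the plane the rescaled energy itself is monotone for every norm, provided the Wulff shape is replaced by the unit ball of $H$ turned through a right angle. We write $x^\perp:=(-x_2,x_1)$ and $H^\perp(x):=H(x^\perp)$.

\begin{theorem}\label{plane}
Let $n=2$, let $u$ be a solution, and let $K:=\{H^\perp(x)+H^\perp(-x)<2\}$. If $H$ is even, then $\E_K$ is non-decreasing. For general $H$, the function
\begin{equation}\label{M}
\mathscr M(R):=\frac1R\int_{RK}E+\lambda-\langle m,\nabla w\rangle\,dx,\qquad m(x):=\frac{\nabla H(x^\perp)+\nabla H(-x^\perp)}2,
\end{equation}
is non-decreasing, and $\E(r)\le C\E(R)$ for $0<r\le R$, with $C$ depending only on $H$.
\end{theorem}

For the Laplacian, \eqref{M} is the rescaled potential energy considered by Smyrnelis~\cite{S15}. In every dimension, the last inequality remains true on average over the centres. Let $\E(x;r):=r^{1-n}\int_{x+W_r}E$.

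\begin{theorem}\label{mean}
There are $\delta,C>0$, depending only on $n$ and $H$, such that every solution satisfies
$$
\int_{W_R}\E(x;r)^\delta E(x)\,dx\le C\,\E(3R)^\delta\int_{W_{3R}}E\,dx\qquad\text{for }0<r\le R .
$$
\end{theorem}

The proof adapts the heat flow method of De Philippis, Gennaioli, Pigati and Rindler~\cite{DGPR26}, which builds on work of Gennaioli and Rindler. We do not decide whether $\E(r)\le C\E(R)$ holds at every centre when $n\ge3$.

\subsection{Classification of the anisotropies and of the shapes}

One would like simply to delete~\eqref{S} from~\cite[Theorem~1.1]{CFV16}. We show that the conclusion then fails for \emph{every} anisotropy that violates~\eqref{S}, and that one potential suffices to see this. Fix $G_0\in C^\infty(\R)$, positive outside $\{0,1\}$, with
$$
G_0(s)=s^2/2\ \text{ for }s\le1/4,\qquad G_0(s)=2(1-s)^2\ \text{ for }s\ge3/4 .
$$
By the \emph{model equation} we mean~\eqref{eq} with $B(t)=t^2/2$ and $F=-G_0$.

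\begin{theorem}\label{wulff}
For a uniformly elliptic $H$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\E$ is non-decreasing for all admissible $B$, $F$ and all solutions.
\item $\E$ is non-decreasing for all solutions of the model equation.
\item Condition~\eqref{S} holds.
\item Either $n=2$, $H$ is even and $H^*$ is a multiple of $H^\perp$; or $n\ge3$ and $H^2$ is a quadratic form.
\end{enumerate}
\end{theorem}

The planar norms in~(d) are the Radon norms. The next result says that the shape in Theorem~\ref{plane} is the only possible one, and that no change of shape helps when $n\ge3$.

\begin{theorem}\label{shape}
Let $H$ be even and uniformly elliptic, and let $K\ni0$ be a bounded open convex set with $C^3$ boundary. Then $\E_K$ is non-decreasing for all solutions of the model equation if and only if
\begin{itemize}
\item $n=2$ and $K$ is a dilate of $\{H^\perp<1\}$; or
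\item $n\ge3$, $H^2$ is a quadratic form and $K$ is a dilate of $W_1$.
\end{itemize}
In these cases $\E_K$ is non-decreasing for all admissible $B$, $F$ and all solutions.
\end{theorem}

The closest earlier result is Allard's characterization of the area integrand~\cite{A74}. As noted in~\cite{P26}, it contains the fact that~\eqref{S} forces a norm to be Euclidean when $n\ge3$. The difficulty here is that counterexamples must be bounded entire solutions of a scalar equation. We construct solutions with six ends which do not pair up into straight lines.

\subsection{A rigidity result for every anisotropy}

Theorem~\ref{dil} leads to a lower bound whose constant does not depend on $B$ or $F$. Let $a:=\max_{x\ne0}H^*(-x)/H^*(x)$, so that $a=1$ when $H$ is even.

\begin{theorem}\label{liou}
Let $u$ be a solution and $c_H:=\frac12|W_1|(a+a^2)^{-n}$. Then
\begin{equation}\label{osc}
\E(R)\ge c_H\Big(1-\frac{a^2r}R\Big)^n\osc_{W_r}w\qquad\text{for }R>a^2r>0 .
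\end{equation}
Hence $\liminf_{R\to\infty}\E(R)\ge c_H\int_{u_*}^{u^*}g$. In particular, $u$ is constant if
\begin{equation}\label{small}
\liminf_{R\to\infty}\frac1{R^{n-1}}\int_{W_R}G(u)\,dx=0 .
\end{equation}
\end{theorem}

This removes~\eqref{S} from~\cite[Theorem~1.4]{CFV16}. One-dimensional heteroclinic solutions show that the bound is optimal up to the value of $c_H$. For rectifiable varifolds with density bounded from below, lower mass bounds follow from the recent anisotropic Michael--Simon inequality~\cite{FT26,DGPR26}. No such density information is available for a general potential $F$, and our proof does not use those results.

\subsection{Organization of the paper}

Section~\ref{aux} contains preliminary material. Theorems~\ref{dil}--\ref{mean} are proved in Section~\ref{monsec}, and Theorem~\ref{liou} in Section~\ref{liousec}. The solutions with six ends are built in Section~\ref{sixsec}. In Section~\ref{necsec} we use them to prove Theorems~\ref{wulff} and~\ref{shape}.

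\section{Some auxiliary results}\label{aux}

The set $W_1$ is strictly convex and has support function $H$. The map $\nabla H$ is a homeomorphism from $S^{n-1}$ onto $\partial W_1$, and $\nabla H(\xi)$ is the only maximum point of $\langle\xi,\cdot\rangle$ in $\overline{W_1}$. Moreover $H(\nabla H^*)=1$, and $H^*\nabla H^*$ is the inverse of $H\nabla H$; see~\cite[Lemma~2.3]{CFV16}. In particular $H^*\in C^3(\R^n\setminus\{0\})$.

We rely on the following known facts, the main one being the gradient bound $\lambda\ge0$.

\begin{proposition}[{\cite[Theorem~1.1]{CFV14}, \cite[Proposition~2.5 and Lemma~5.1]{CFV16}}]\label{known}
Every solution is of class $C^1$ and has bounded gradient. It satisfies $\lambda\ge0$, and $E\le CG(u)$ for some constant $C$.
\end{proposition}

The function $g$ is continuous on $[u_*,u^*]$ and vanishes exactly where $G$ does. We have
\begin{equation}\label{g}
H(\nabla w)=g(u)H(\nabla u)\le E,\qquad B'(H(\nabla u))\le g(u).
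\end{equation}
The first inequality follows from the definition of $g$. For the second, let $t_0=H(\nabla u)$. By $\lambda\ge0$ and convexity, $B(t)+G(u)\ge B(t)+B'(t_0)t_0-B(t_0)\ge B'(t_0)t$ for all $t>0$.

Next we record the usual identities for the stress-energy tensor. Subscripts on $u$ and $L$ denote partial derivatives.

\begin{lemma}\label{stress}
The rows of $T_{ij}:=E\delta_{ij}-u_iL_j(\nabla u)$ are divergence free. If $N$ is the Minkowski functional of $K$ and $0<r<R$, then
\begin{equation}\label{id}
\E_K(R)-\E_K(r)=\int_r^R\frac{1}{t^n}\int_{tK}\lambda\,dx\,dt+\int_{RK\setminus rK}\frac{\langle x,\nabla u\rangle\langle\nabla L(\nabla u),\nabla N\rangle}{N^n}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(\R^n)$ and $v=u(\cdot+te_i)$. We use the convexity of $L$ and test~\eqref{eq} with $\varphi(v-u)$. This gives
$$
\int\big(\varphi(\cdot-te_i)-\varphi\big)E=\int\varphi\,(E(v)-E)\ge-\int(v-u)\langle\nabla L(\nabla u),\nabla\varphi\rangle-Ct^2 .
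$$
Dividing by $t$ and letting $t\to0^\pm$, we find $\sum_j\int T_{ij}\partial_j\varphi=0$.

Now test $T$ with the Lipschitz field $x\,\psi(N(x))$, where $\psi(s)=\int_{\max\{s,r\}}^Rt^{-n}dt$ for $s<R$ and $\psi(s)=0$ otherwise. Since $\tr T=(n-1)E+\lambda$, we obtain
$$
\int\big[(n-1)\psi(N)+N\psi'(N)\big]E+\psi(N)\lambda-\psi'(N)\langle x,\nabla u\rangle\langle\nabla L(\nabla u),\nabla N\rangle\,dx=0 .
$$
The square bracket equals $r^{1-n}1_{rK}-R^{1-n}1_{RK}$, and~\eqref{id} follows.
\end{proof}

The following lemma takes the place of~\eqref{S} in the plane.

\begin{lemma}\label{sign}
Let $n=2$, $N(x)=\frac12(H^\perp(x)+H^\perp(-x))$, and let $m$ be as in~\eqref{M}. For $\xi,x\ne0$,
$$
\sgn\langle\nabla H(\xi)-m(x),\nabla N(x)\rangle=\sgn\langle\xi,x\rangle .
$$
Moreover, $m(x)$ and $\bar m(x):=\langle m(x),\nabla N(x)\rangle\,x/N(x)$ belong to $W_1$.
\end{lemma}

\begin{proof}
Let $z_\pm=\nabla H(\pm x^\perp)$. The vector $\nabla N(x)$ is obtained by turning $(z_+-z_-)/2$ through a right angle. Hence $\{z:\langle z-m,\nabla N\rangle=0\}$ is the line through $z_\pm$. By strict convexity, it contains $\nabla H(\xi)$ exactly when $\langle\xi,x\rangle=0$. So the left-hand side is constant on each half-plane $\{\pm\langle\xi,x\rangle>0\}$. These half-planes contain $\xi=\pm\nabla N(x)$, where the sign is $\pm1$ by the maximality of $\nabla H(\xi)$.

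Both $m$ and $\bar m$ lie on the line through $z_\pm$. The first is the midpoint of $z_\pm$. The second lies strictly between them, since $\langle\bar m,x^\perp\rangle=0$ and $\pm\langle z_\pm,x^\perp\rangle>0$.
\end{proof}

The last lemma is related to the atomic condition used in~\cite{DGPR26}. The component $\xi\wedge\eta$ allows us to treat anisotropies which are not even.

\begin{lemma}\label{rank}
Let $\mathcal K$ be the convex hull of the linear maps
$$
X_{\xi,z}:\eta\in\R^n\longmapsto\big(\eta-\langle z,\eta\rangle\xi,\ \xi\wedge\eta\big),\qquad H(\xi)\le1,\quad z\in\overline{W_1}.
$$
Every element of the compact set $\mathcal K$ has rank at least $n-1$.
\end{lemma}

\begin{proof}
Let $\eta\ne0$ be in the kernel of $\int X_{\xi,z}\,d\pi$, where $\pi$ is a probability measure. We show that $\pi$ determines the line $\R\eta$. This is clear from the second component if $\int\xi\,d\pi\ne0$.

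Suppose that $\int\xi\,d\pi=0$. Put $z_\pm=\nabla H(\pm\eta)$ and
$$
\bar z:=z_-+\frac{\langle z-z_-,\eta\rangle}{\langle z_+-z_-,\eta\rangle}(z_+-z_-)\in[z_-,z_+].
$$
From $\int\langle z,\eta\rangle\xi\,d\pi=\eta$ we get $\int\langle\bar z,\xi\rangle\,d\pi=1$. But $\langle\bar z,\xi\rangle\le H(\xi)\le1$. Thus $\xi\ne0$ and $\bar z=\nabla H(\xi)$ almost surely. By strict convexity $\bar z\in\{z_+,z_-\}$, so $\xi$ is almost surely parallel to $\eta$.
\end{proof}

\section{The monotonicity formulae}\label{monsec}

The idea behind Theorem~\ref{dil} is that $u^r$ is an increasing family of subsolutions. Along such a family the energy decreases, up to a boundary flux which is controlled by $\lambda\ge0$.

\begin{proof}[Proof of Theorem~\ref{dil}]
The function $u^r(x)$ is Lipschitz in $(x,r)$. Suppose that $u^r$ is differentiable at $x$, and that $z$ attains the maximum defining $u^r(x)$. Then $u(\cdot+rz)$ touches $u^r$ from below at $x$, so
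\begin{equation}\label{touch}
\nabla u^r(x)=\nabla u(x+rz).
\end{equation}
Hence $\lambda(u^r)\ge0$ a.e. Also, as $s\uparrow r$,
\begin{equation}\label{speed}
0\le u^r(x)-u^s(x)\le u(x+rz)-u(x+sz)\le(r-s)\big(H(\nabla u^r(x))+o(1)\big),
\end{equation}
where $o(1)$ is locally uniform in $x$.

Suppose that compact sets $Z_k$ converge to $r\overline{W_1}$ in the Hausdorff distance. Then $v_k=\max_{z\in Z_k}u(\cdot+z)$ converges uniformly to $u^r$. Moreover $\nabla v_k\to\nabla u^r$ boundedly a.e., because~\eqref{touch} applies to $v_k$ as well and limits of maximum points are maximum points. In particular, $r\mapsto E(u^r)$ is continuous in $L^1_\loc$.

We claim that $v=u^r$ is a subsolution, that is,
\begin{equation}\label{sub}
\int\langle\nabla L(\nabla v),\nabla\psi\rangle+G'(v)\psi\,dx\le0
\end{equation}
for all compactly supported Lipschitz $\psi\ge0$. Let $v$ and $\tilde v$ be Lipschitz subsolutions. Test them with $\psi\chi$ and $\psi(1-\chi)$ respectively, where $\chi=\min\{1,(v-\tilde v)_+/\varepsilon\}$, and add. The term $\psi\langle\nabla L(\nabla v)-\nabla L(\nabla\tilde v),\nabla\chi\rangle$ is non-negative. Dropping it and letting $\varepsilon\to0$ shows that $\max\{v,\tilde v\}$ is a subsolution. The claim follows by taking finite sets $Z_k$ above.

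Let $\varphi\ge0$ be smooth, non-increasing and zero for large arguments. Put $\eta_r=\varphi(H^*+r)$ and $I(r)=\int\eta_rE(u^r)$. For $s<r$, convexity and~\eqref{sub} with $\psi=\eta_s(u^r-u^s)$ give
$$
\int\eta_s\big(E(u^r)-E(u^s)\big)\le-\int(u^r-u^s)\langle\nabla L(\nabla u^r),\nabla\eta_s\rangle+C(r-s)^2 .
$$
Since $\langle\nabla H(\xi),\nabla H^*\rangle\le H(\nabla H^*)=1$, we have
$$
-\langle\nabla L(\nabla u^r),\nabla\eta_s\rangle\le|\varphi'(H^*+s)|\,B'(H(\nabla u^r)).
$$
We add $\int(\eta_r-\eta_s)E(u^r)$ and use~\eqref{speed}. The result is
$$
\limsup_{s\uparrow r}\frac{I(r)-I(s)}{r-s}\le-\int|\varphi'(H^*+r)|\,\lambda(u^r)\,dx\le0\qquad\text{for every }r>0 .
$$
As $I$ is continuous, it is non-increasing. To conclude, let $\varphi$ increase to $1_{(-\infty,R)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
If $H$ is even then $m=0$, and the claim follows from~\eqref{id} and Lemma~\ref{sign}.

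In general, $m(x)$ is the gradient of the odd part of $H$, evaluated at $x^\perp$. It is therefore $0$-homogeneous and divergence free. Denoting by $\nu$ the outer normal of $K$, we get
$$
\frac1R\int_{RK}\langle m,\nabla w\rangle\,dx=\int_{\partial K}w(Rx)\langle m,\nu\rangle\,d\mathcal H^1 .
$$
By the coarea formula, the increment of this quantity between $r$ and $R$ equals $\int_{RK\setminus rK}N^{-2}\langle x,\nabla w\rangle\langle m,\nabla N\rangle$. The increment of $R^{-1}\int_{RK}\lambda$ is $\int_{RK\setminus rK}\lambda/N-\int_r^Rt^{-2}\int_{tK}\lambda$. Combining these with~\eqref{id}, and writing $B'$ for $B'(H(\nabla u))$, we find
$$
\mathscr M(R)-\mathscr M(r)=\int_{RK\setminus rK}\frac{B'\langle x,\nabla u\rangle\langle\nabla H(\nabla u)-m,\nabla N\rangle}{N^2}+\frac{\lambda-(g(u)-B')\langle\bar m,\nabla u\rangle}{N}\,dx .
$$
The first fraction is non-negative by Lemma~\ref{sign}. So is the second, because~\eqref{g} gives $\lambda\ge(g(u)-B')H(\nabla u)$ and $g(u)\ge B'$, while $\bar m\in W_1$.

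Finally, $m$ takes values in a compact subset of $W_1$, $H(\nabla w)\le E$, and $0\le\lambda\le E$. Hence $\mathscr M$ is comparable to $\E_K$, with constants depending only on $H$. Choose $b\ge1$ with $W_{1/b}\subset K\subset W_b$. If $R\ge b^2r$, then $\E(r)\le b\,\E_K(br)\le C\E_K(R/b)\le Cb\,\E(R)$. Otherwise $\E(r)\le b^2\E(R)$ by inclusion.
\end{proof}

In the next proof, the matrix $Q$ and identity~\eqref{ibp} are taken from~\cite{DGPR26}. We replace the entropy used there by a power of a geometric mean of caloric functions, in the spirit of~\cite{BCT06}.

\begin{proof}[Proof of Theorem~\ref{mean}]
Let $S$ be the matrix field defined by $S\eta=(T\eta,\nabla w\wedge\eta)$. Its rows are divergence free. We have $S=EX_{\xi,z}$, with $\xi=\nabla w/E$ and $z=\nabla L(\nabla u)/g(u)$ where $\nabla u\ne0$, and $\xi=z=0$ elsewhere. By~\eqref{g}, $X_{\xi,z}\in\mathcal K$.

Take a cut-off $0\le\zeta\le1$, equal to $1$ in $W_{2R}$ and supported in $W_{3R}$, with $|\nabla\zeta|\le C/R$. We may assume that $\zeta^2E\not\equiv0$. With $\mathcal P_t$ the heat semigroup, put
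$$
\rho=\mathcal P_t(\zeta^2E),\qquad\bar\rho=\mathcal P_t(1_{W_{3R}}E),\qquad X=\mathcal P_t(\zeta^2S)/\rho\in\mathcal K .
$$
Fix $\varepsilon>0$ such that the entries of all matrices in $\varepsilon\mathcal K$ are at most $1/2$ in modulus. Let $\rho_1,\dots,\rho_J$ be the functions $\rho$ and $\rho(1+\varepsilon X_{ij})$. They are heat evolutions of non-negative, compactly supported data. Thus they have Gaussian decay and logarithmic derivatives of polynomial growth, which justifies the integrations by parts below. Also $\Hess\log\rho_k\ge-I/(2t)$, since the difference of the two sides is a covariance matrix.

Let $\psi=(\rho_1\cdots\rho_J)^{1/J}$, $v=\nabla\log\psi$ and $D=J^{-1}\sum_k|\nabla\log\rho_k-v|^2$. Then $\psi$ is comparable to $\rho$, and
$$
\partial_t\psi=\Delta\psi+D\psi,\qquad\Hess\log\psi\ge-\frac I{2t},\qquad|\nabla X|^2+|v-\nabla\log\rho|^2\le CD .
$$
By the Cauchy--Schwarz inequality, $|\dive(\rho X)|=|\mathcal P_t(2\zeta S\nabla\zeta)|\le CR^{-1}\sqrt{\rho\bar\rho}$. Hence
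$$
|Xv|^2\le CD+CR^{-2}\bar\rho/\rho .
$$

By Lemma~\ref{rank}, at least $n-1$ eigenvalues of $X^TX$ exceed some $c_0=c_0(n,H)>0$. Let $Q=\chi(X^TX)$, where $0\le\chi\le1$ is smooth, vanishes near $0$ and equals $1$ in $[c_0,\infty)$. Then $I-Q^2\ge0$, $\tr(I-Q^2)\le1$, $|Qv|\le C|Xv|$ and $|\nabla Q|\le C|\nabla X|$. Let $q=1+\delta$ with $0<\delta\le1/n$. For each column $y$ of $Q$, two integrations by parts give
\begin{equation}\label{ibp}
-q\int\psi^q\langle(\Hess\log\psi)y,y\rangle=\int\psi^q\Big[(\dive y+q\langle y,v\rangle)^2-\tr\big((\nabla y)^2\big)\Big].
\end{equation}
Splitting the Laplacian according to $I=(I-Q^2)+Q^2$, we deduce that
$$
q\int\psi^q|v|^2=-\int\psi^q\Delta\log\psi\le\frac1{2t}\int\psi^q+C_1\int\psi^qD+\frac C{R^2}\int\bar\rho^{\,q},
$$
where $C_1$ does not depend on $\delta$.

On the other hand, $\frac d{dt}\int\psi^q=q\int\psi^qD-q\delta\int\psi^q|v|^2$. Choose $\delta\le1/C_1$ and let $\mu=\int_{W_{3R}}E$. Since $\int\bar\rho^{\,q}\le Ct^{-n\delta/2}\mu^q$, we obtain
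$$
\frac d{dt}\Big(t^{\delta/2}\int\psi^q\Big)\ge-CR^{-2}t^{-(n-1)\delta/2}\mu^q .
$$
Integration over $[r^2,R^2]$ yields $r^\delta\int\rho(\cdot,r^2)^q\le CR^{-(n-1)\delta}\mu^q\le C\E(3R)^\delta\mu$.

If $x\in W_R$ and $|x'-x|\le r$, then $\rho(x',r^2)\ge c\,\E(x;r)/r$. Therefore, at time $r^2$,
\[
r^\delta\int\rho^q=r^\delta\int\zeta^2E\,\mathcal P_{r^2}(\rho^\delta)\ge c\int_{W_R}\E(x;r)^\delta E\,dx .\qedhere
\]
\end{proof}

\section{The lower bound and the Liouville-type theorem}\label{liousec}

We now integrate the formula of Theorem~\ref{dil} with respect to the dilation parameter.

\begin{proof}[Proof of Theorem~\ref{liou}]
Let $\Gamma(s)=\int_{u_*}^sg$. By~\eqref{speed} and the definition of $g$, we have $\partial_t\Gamma(u^t)\le g(u^t)H(\nabla u^t)\le E(u^t)$ a.e. We integrate this over $\{t>0,\ H^*(x)+t<R\}$ and apply Theorem~\ref{dil}:
$$
\int_{W_R}\Gamma\big(u^{R-H^*(x)}(x)\big)-w(x)\,dx\le\int_0^R\!\int_{W_{R-t}}E(u^t)\,dx\,dt\le R^n\E(R).
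$$
The integrand on the left is non-negative, and $u^t(x)\ge u(y)$ when $H^*(y-x)\le t$. Thus, for every $y$,
\begin{equation}\label{up}
\int_{\{H^*(x)+H^*(y-x)<R\}}(w(y)-w(x))_+\,dx\le R^n\E(R).
\end{equation}
The function $-u(-x)$ solves~\eqref{eq} with the same $L$ and with potential $F(-\,\cdot)$. We apply~\eqref{up} to it, with radius $R/a$. Since $-W_{R/a}\subset W_R$, we get, for every $y'$,
\begin{equation}\label{down}
\int_{\{H^*(-x)+H^*(x-y')<R/a\}}(w(x)-w(y'))_+\,dx\le R^n\E(R).
\end{equation}
If $y,y'\in W_r$, both domains of integration contain $W_\rho$ with $\rho=(R-a^2r)/(a+a^2)$. Adding~\eqref{up} and~\eqref{down} gives $|W_\rho|\,(w(y)-w(y'))\le2R^n\E(R)$, which is~\eqref{osc}. The bound on $\liminf\E$ follows by letting first $R\to\infty$ and then $r\to\infty$.

Under~\eqref{small}, Proposition~\ref{known} gives $\liminf\E=0$. Hence $G=0$ on $[u_*,u^*]$. Then $E\le CG(u)=0$, and $u$ is constant.
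\end{proof}

\section{Entire solutions with six ends}\label{sixsec}

In this section $n=2$, $H$ is even and uniformly elliptic, $L=H^2/2$ and $G=G_0$. Let $U$ solve $U'=\sqrt{2G(U)}$ with $U(0)=1/2$. Put
$$
\sigma:=\int_\R U'^2,\qquad h(s):=H^\perp(1,s)=H(-s,1),\qquad(b_1,b_2,b_3):=(-4,-1,5).
$$
Note that $h''>0$ and $\nabla H^\perp(1,s)=(h-sh',h')$.

\begin{proposition}\label{six}
For every $\delta\in(0,1/4)$ there is $\theta_0>0$ with the following property. If $|s_0|\le1$ and $0<\theta<\theta_0$, there are a solution $u$ of the model equation and numbers $s_j^\pm$, $j=1,2,3$, with $|s_j^\pm-s_0\mp\theta b_j|\le\delta\theta$, such that the six vectors $\tau=\pm(1,s_j^\pm)$ satisfy
\begin{gather}
\sum_\tau\nabla H^\perp(\tau)=0,\label{bal}\\
\lim_{R\to\infty}\frac1R\int\Phi\Big(\frac xR\Big)E\,dx=\sigma\sum_\tau H^\perp(\tau)\int_0^\infty\Phi(t\tau)\,dt\qquad\text{for all }\Phi\in C_c(\R^2).\label{blow}
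\end{gather}
\end{proposition}

As in the work of del Pino, Kowalczyk, Pacard and Wei~\cite{DKPW10}, the solution consists of almost parallel layers governed by a system of Toda type. Two features are different here. The wells of $G$ have different curvatures, and this makes the incoming and outgoing slopes differ. Also, $L$ is in general only $C^{1,1}$. For this reason we derive the reduced equations from the stress-energy tensor, in the manner of the Hamiltonian identities of~\cite{G08}.

Below, $D_\rho$ is a disc of radius $\rho$. The letter $A$ denotes symmetric measurable matrix fields with eigenvalues between two fixed positive constants. Besides the De Giorgi--Nash--Moser estimates~\cite[Theorems~8.17, 8.20 and~8.24]{GT}, we use two of their standard consequences.
\begin{enumerate}[(E1)]
\item Let $\A(x,\xi)$ be Lipschitz and uniformly monotone in $\xi$, with $\A(x,0)=0$ and $|\partial_x\A|\le C|\xi|$. If $\dive\A(x,\nabla v)=f\in L^\infty$, then $v\in W^{2,2}_\loc$ and
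$$\|v\|_{C^{1,\alpha}(D_1)}\le C\big(\|v\|_{L^\infty(D_2)}+\|f\|_{L^\infty(D_2)}\big).$$
Indeed, difference quotients give $v\in W^{2,2}_\loc\subset W^{1,4}_\loc$, and the H\"older estimate then applies to the differentiated equation.
\item If $0\le y\le C$ and $\dive(A\nabla y)\ge y$ in $D_\rho(x)$, then $y(x)\le C'e^{-c\rho}$. To see this, test with $y\zeta^2e^{-2\kappa|\cdot-x|}$, where $\zeta$ is a cut-off and $\kappa$ is small, and use local boundedness.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{six}]
Formulae~\eqref{bal} and~\eqref{blow} are preserved by linear changes of variables. We make an orientation preserving one which reduces us to $s_0=0$ and $\Hess L(e_2)=I$. These changes range in a compact set. They act on slopes by $s\mapsto s_0+ks+O(s^2)$ with $k>0$, so it is enough to treat the normalized case, with uniform constants.

By homogeneity and evenness, $\mathcal R(\xi):=L(\xi)-|\xi|^2/2$ now satisfies
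\begin{equation}\label{rem}
|\nabla^i\mathcal R(\xi)|\le C|\xi_1|^{3-i}/|\xi|,\qquad i=0,1,2 .
\end{equation}
We set $d:=\log\log(1/\theta)$. All asymptotic notation refers to $\theta\to0$, and is uniform in $x$ and in the curves $q$ introduced next.

\medskip\noindent\emph{Step 1: the approximate solution.}
Let $k_1=2$ and $k_2=1$. There are $\alpha_1,\alpha_2>0$ such that $1-U(t)=\alpha_1e^{-k_1t}$ and $U(-t)=\alpha_2e^{-k_2t}$ for large $t$. For $q\in\R^3$ put
$$
\F_j(q):=2k_j^2\alpha_j^2e^{-k_j(q_{j+1}-q_j)}\quad(j=1,2),\qquad\F_0=\F_3=0 .
$$
Determine $Q(0)$ by $Q_2(0)=0$, $\F_1(Q(0))=12\sigma\theta^2$ and $\F_2(Q(0))=15\sigma\theta^2$. Since $k_j(b_{j+1}-b_j)=6$, the functions
$$
Q_j(x_1):=Q_j(0)+\tfrac13b_j\log\cosh(3\theta x_1)
$$
solve $\sigma Q_j''=\F_{j-1}(Q)-\F_j(Q)$.

Let $\mathcal X$ be the set of Lipschitz maps $q:\R\to\R^3$ with $q(0)=Q(0)$ and $|q_j'-Q_j'|\le\delta\theta$. It is convex, and compact for locally uniform convergence. For $q\in\mathcal X$,
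\begin{equation}\label{gap}
|q_j'|\le6\theta,\qquad\F_j(q)\le C\theta^2e^{-\theta|x_1|}.
\end{equation}
Define $U_j(x):=U\big((-1)^{j+1}(x_2-q_j(x_1))\big)$ and $\bar u:=U_1+U_2+U_3-1$. Let $m_j:=(q_j+q_{j+1})/2$ for $j=1,2$, and $m_0=-\infty$, $m_3=+\infty$. In the strip $m_{j-1}\le x_2\le m_j$, the two layers other than $U_j$ are within $O(\theta)$ of a well, by~\eqref{gap}. Thus $\bar u=U_j+O(\theta)$ and $\partial_2\bar u=\partial_2U_j+O(\theta)$ in that strip. In the whole plane,
\begin{equation}\label{err}
\partial_1\bar u=O(\theta),\qquad\partial_2^2\bar u-G'(\bar u)=O(\theta).
\end{equation}

\medskip\noindent\emph{Step 2: a penalized problem.}
Take $\eta\in C_c^\infty(-1,1)$ with $0\le\eta\le1$, $\eta=1$ on $[-\frac12,\frac12]$ and $\sqrt{1-\eta^2}$ smooth. Put
$$
\eta_j:=\eta\Big(\frac{x_2-q_j}d\Big),\quad\chi:=\sum_{j=1}^3\eta\Big(\frac{x_2-q_j}{2d}\Big),\quad Z_j:=\eta_j\partial_2U_j,\quad c_j[\phi](x_1):=\int_\R Z_j\phi\,dx_2 .
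$$
Let $\hat{\mathcal R}(\xi):=\eta(d\,\xi_1/|\xi|)\mathcal R(\xi)$. By~\eqref{rem}, $|\Hess\hat{\mathcal R}|\le C/d$. Define
$$
\A(x,\xi):=\xi+\chi\nabla\hat{\mathcal R}(\xi)+(1-\chi)\nabla\mathcal R(\xi),
$$
and let $\hat\phi$ denote the truncation of $\phi$ at $\pm1/d$. We solve
\begin{equation}\label{pen}
\mathcal N(\phi):=-\dive\A(x,\nabla\bar u+\nabla\phi)+G'(\bar u+\hat\phi)+G''(\bar u)(\phi-\hat\phi)+\sum_jc_j[\phi]Z_j=0 .
\end{equation}

Each difference $\mathcal N(\phi+\psi)-\mathcal N(\phi)$ has the form $-\dive(A\nabla\psi)+V\psi+\sum c_j[\psi]Z_j$. Here $|V-G''(\bar u)|\le C/d$, and $|A-I|\le C/d$ on the supports of the $\eta_j$. We claim that, for any such $A$ and $V$,
\begin{equation}\label{coer}
\int_{\R^2}\langle A\nabla\psi,\nabla\psi\rangle+V\psi^2\,dx+\sum_j\int_\R c_j[\psi]^2\,dx_1\ge c\|\psi\|^2_{W^{1,2}(\R^2)}.
\end{equation}
The operator $-\partial_t^2+G''(U)$ has essential spectrum $[1,\infty)$, and $U'>0$ is its ground state, with eigenvalue $0$. Therefore
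$$
\int_\R y'^2+G''(U)y^2\,dt+\Big(\int_\R U'y\,dt\Big)^2\ge c\|y\|_{W^{1,2}(\R)}^2 .
$$
Let $\eta_0=(1-\sum_{j\ge1}\eta_j^2)^{1/2}$. Up to $O(d^{-2})\int\psi^2$, the first integral in~\eqref{coer} is the sum of the same integrals for $\eta_0\psi,\dots,\eta_3\psi$. On the support of $\eta_0$ we have $V\ge1/2$. For $j\ge1$ we apply the last inequality to $\eta_j\psi$ on each vertical line, noting that $c_j[\psi]=\int\partial_2U_j\,\eta_j\psi\,dx_2$. This proves~\eqref{coer}.

Now let $\omega=e^{-\kappa|x-x^0|}$, with $x^0\in\R^2$. If we test the above difference with $\omega^2\psi$, we get the left side of~\eqref{coer} for $\omega\psi$, up to $O(\kappa)\int\omega^2\psi^2$. For the nonlocal term, this is because the kernel $|Z_j(x_1,s)Z_j(x_1,t)|(e^{\kappa|s-t|}-1)$ has norm $O(\kappa)$ in $L^2(ds\,dt)$. So, for a small fixed $\kappa$, the operator $\mathcal N$ is Lipschitz and strongly monotone on the Hilbert space $\{\phi:\omega\phi\in W^{1,2}\}$. As a set, this space does not depend on $x^0$.

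Since $\A(x,\xi)=\xi$ when $\xi_1=0$, \eqref{err} gives $\mathcal N(0)=O(\theta)+\dive O(\theta)$. Hence~\eqref{pen} has a unique solution $\phi$ in that space, and $\|\phi\|_{W^{1,2}(D_1(x^0))}\le C\theta$ for every $x^0$. We write $u:=\bar u+\phi$ and $c_j:=c_j[\phi]$.

\medskip\noindent\emph{Step 3: pointwise estimates.}
The trace inequality and the exponential decay of $Z_j$ give $|c_j|\le C\theta$. So $-\dive(A\nabla\phi)+V\phi=O(\theta)+\dive O(\theta)$, and $|\phi|\le C\theta$ by local boundedness. In particular $\hat\phi=\phi$. By~(E1), $u$ is bounded in $C^{1,\alpha}$, and interpolation along vertical lines bounds $\partial_2\phi$ by a power of $\theta$.

Next we differentiate~\eqref{pen} in $x_1$. Since $\partial_1\chi=O(\theta)$, we get $-\dive(A\nabla u_1)+G''(u)u_1=\dive O(\theta)$. Moreover $u_1=O(\theta)$ in $L^2$ of unit discs. Altogether,
\begin{equation}\label{pt}
|\phi|+|c_j|+|u_1|\le C\theta,\qquad|\partial_2\phi|\le C\theta^{\alpha/(1+\alpha)}.
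\end{equation}
Let $\varrho:=\min_j|x_2-q_j|$. Where $\varrho\le2d$ we have $|u_2|\ge ce^{-4d}$, so $\hat{\mathcal R}=\mathcal R$ near $\nabla u$. Consequently
\begin{equation}\label{true}
\dive\nabla L(\nabla u)=G'(u)+\sum_jc_jZ_j .
\end{equation}

In each component of $\{\varrho>d\}$, $u$ is close to $0$ or to $1$. Accordingly, $v=u$ or $v=1-u$ solves
\begin{equation}\label{tail}
\dive\nabla L(\nabla v)=k^2v,
\end{equation}
with $k=1$ or $k=2$. Estimate~(E2) applies to the positive part of the difference of two solutions of~\eqref{tail}. We compare $v$ with $0$ and use~(E1) where $\varrho\ge2d$, and we use~\eqref{pt} elsewhere. This gives
\begin{equation}\label{dec}
|\nabla u|+\sqrt{G(u)}\le Ce^{-c\varrho}\quad\text{in }\R^2 .
\end{equation}

\medskip\noindent\emph{Step 4: the forces between the layers.}
Define $T$ from $u$ as in Lemma~\ref{stress}, and set
$$
P_j(x_1):=\int_{m_{j-1}}^{m_j}T_{21}\,dx_2,\qquad f_j(x_1):=(T_{22}-m_j'T_{21})(x_1,m_j),\qquad f_0=f_3=0 .
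$$
By~\eqref{true}, $\partial_1T_{21}+\partial_2T_{22}=-u_2\sum c_jZ_j$. Thus
\begin{equation}\label{mom}
P_j'=f_{j-1}-f_j-c_j\int_\R Z_ju_2\,dx_2,\qquad\text{where }\int_\R Z_ju_2\,dx_2=\sigma+o(1).
\end{equation}
We claim that
\begin{equation}\label{red}
P_j+c_j'=\sigma q_j'+o(\theta)\ \text{ a.e.},\qquad\int_\R|f_j-\F_j(q)|\,dx_1=o(\theta).
\end{equation}

By~\eqref{rem}, $T_{21}=-u_1u_2+O(u_1^2)$. By~\eqref{pt} and~\eqref{dec}, $\int u_1^2\,dx_2=o(\theta)$ and $\int_{m_{j-1}}^{m_j}|u_2-Z_j|\,dx_2=o(1)$. Hence $P_j=-\int Z_ju_1\,dx_2+o(\theta)$. On the other hand,
$$
c_j'=\int Z_j(u_1-\partial_1\bar u)\,dx_2+O(\theta^2)=\int Z_ju_1\,dx_2+\sigma q_j'+o(\theta).
$$
This proves the first claim.

For the second, fix $j\in\{1,2\}$ and $t\in\R$. Consider the rectangle given by $|x_1-t|<\theta^{-1/2}$ and $q_j(t)+2d<x_2<q_{j+1}(t)-2d$. There, $v$ solves~\eqref{tail} with $k=k_j$. So does every multiple of
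$$
\bar v(x_2):=\alpha_j\big(e^{-k_j(x_2-q_j(t))}+e^{-k_j(q_{j+1}(t)-x_2)}\big).
$$
On the horizontal sides, $v=\bar v+O(\theta^{1/2})$ and $\bar v\ge ce^{-4d}$, so $|v-\bar v|<\theta^{1/3}\bar v$. We extend $(\pm(v-\bar v)-\theta^{1/3}\bar v)_+$ by zero across these sides and apply~(E2). It follows that
$$
|v-\bar v|\le\theta^{1/3}\bar v+Ce^{-c/\sqrt\theta}\quad\text{in }D_2\big((t,m_j(t))\big).
$$
At the centre of this disc, $\nabla\bar v=0$ and $k_j^2\bar v^2/2=\F_j(q(t))$. By~(E1) and interpolation, $|\nabla v|\le o(1)\bar v+Ce^{-c/\sqrt\theta}$ at that point. Since $f_j=k_j^2v^2/2+O(|\nabla v|^2)$, we get
$$
|f_j-\F_j(q)|\le o(1)\F_j(q)+Ce^{-c/\sqrt\theta}.
$$
We use this bound and~\eqref{gap} for $|x_1|\le\theta^{-2}$. For the remaining $x_1$, \eqref{gap} and~\eqref{dec} give $|f_j|+\F_j(q)\le Ce^{-c\theta|x_1|}$. This proves~\eqref{red}.

\medskip\noindent\emph{Step 5: the choice of $q$.}
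By~\eqref{red}, the functions
$$
\varepsilon_j[q]:=\sigma q_j'-P_j-c_j'+\int_0^{x_1}\big(f_{j-1}-f_j-\F_{j-1}(q)+\F_j(q)\big)
$$
are $o(\theta)$ in $L^\infty(\R)$. Let $\tilde q$ be the solution of
\begin{equation}\label{ode}
\sigma\tilde q_j'=\pi_j+\varepsilon_j[q],\qquad\pi_j'=\F_{j-1}(\tilde q)-\F_j(\tilde q),\qquad\tilde q(0)=Q(0),\quad\pi(0)=0 .
\end{equation}
We check that $\tilde q$ is global and belongs to $\mathcal X$. In the variable $\theta x_1$ and the unknowns $\tilde q-Q(0)$ and $\pi/\theta$, system~\eqref{ode} is an $o(1)$ perturbation of a system independent of $\theta$. So $\pi_j=\sigma Q_j'+o(\theta)$ for $|x_1|\le M/\theta$, for any fixed $M$. As long as $|\pi_j-\sigma Q_j'|\le\sigma\delta\theta/2$ for all $j$, the map $\tilde q$ obeys the bound defining $\mathcal X$, and hence~\eqref{gap}. Beyond $|x_1|=M/\theta$, the difference $\pi_j-\sigma Q_j'$ then varies by at most $C\theta e^{-M}$. If $M$ is large and $\theta$ is small, the bound therefore persists on all of $\R$.

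The map $q\mapsto\tilde q$ is continuous. Indeed, along a convergent sequence in $\mathcal X$ the functions $u$ converge in $C^1_\loc$, by~(E1) and uniqueness for~\eqref{pen}. By~\eqref{dec}, the $\varepsilon_j[q]$ then converge weakly-$*$, since the derivatives $q_j'$, $m_j'$, $c_j'$ enter linearly. So we can pass to the limit in the integrated form of~\eqref{ode}.

By the Schauder--Tychonoff theorem there is a fixed point $q$. For this $q$ we have $P_j+c_j'=\int_0^{x_1}(f_{j-1}-f_j)$, and~\eqref{mom} becomes $c_j''=(\sigma+o(1))c_j$. As $c_j$ is bounded on $\R$, it vanishes. By~\eqref{true}, $u$ solves the model equation. By~\eqref{dec}, its normalized potential is $G_0$.

\medskip\noindent\emph{Step 6: the ends.}
Fix $j$ and a sign, and let $t_i\to\pm\infty$. Along a subsequence, $u(x+(t_i,q_j(t_i)))$ converges in $C^1_\loc$ to a solution $\tilde u$, and $q_j(t_i+\cdot)-q_j(t_i)$ converges to some $q_\infty$. Say that $j$ is odd, the other case being symmetric.

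By~\eqref{pt}, $\tilde u_2>0$ where $|x_2-q_\infty|\le2d$. Both $\tilde u_1$ and $\tilde u_2$ solve the same equation $\dive(A\nabla y)=G''(\tilde u)y$, and $G''(\tilde u)\ge1$ outside that strip. So~(E2) applies to $(\tilde u_2)_-$ in every disc. Together with the Harnack inequality, this gives $\tilde u_2>0$ everywhere.

We now argue as in~\cite{BCN97,GG98}. The quotient $y=\tilde u_1/\tilde u_2$ solves $\dive(\tilde u_2^2A\nabla y)=0$. Hence $\int\zeta^2\tilde u_2^2|\nabla y|^2\le C\int\tilde u_1^2|\nabla\zeta|^2$ for every cut-off $\zeta$. Logarithmic cut-offs show that $y$ is constant. Thus $\tilde u=U((x_2-sx_1-\ell)/h(s))$ for some $s$ and $\ell$. For this function,
\begin{equation}\label{flux}
\int_\R E\,dx_2=\sigma h(s),\qquad\int_\R(T_{11},T_{21})\,dx_2=\sigma\big(h(s)-sh'(s),\,h'(s)\big).
\end{equation}

By~\eqref{gap}, \eqref{mom} and~\eqref{red}, $P_j$ has limits at $\pm\infty$. Since $h'$ is injective, $s=:s_j^\pm$ does not depend on the sequence $t_i$. As $\tilde u=1/2+O(\theta)$ on the graph of $q_\infty$, we have $|q_\infty(x_1)-sx_1|\le C$ for every such limit. It follows that $q_j(x_1)/x_1\to s_j^\pm$ as $x_1\to\pm\infty$, and so $|s_j^\pm\mp\theta b_j|\le\delta\theta$.

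Now~\eqref{blow} follows from~\eqref{dec} and the first formula in~\eqref{flux}. Finally, $\int_\R(T_{11},T_{21})\,dx_2$ is independent of $x_1$, by Lemma~\ref{stress} and~\eqref{dec}. Equating its limits at $\pm\infty$ gives~\eqref{bal}.
\end{proof}

\section{On the necessity of condition~\eqref{S}}\label{necsec}

Throughout this section we consider the model equation. Let $N$ be the Minkowski functional of $K$. Let $\varphi\ge0$ be smooth and non-increasing on $[0,\infty)$, equal to $1$ near $0$ and with compact support. If $\E_K$ is non-decreasing for all solutions, then $\Phi=\varphi\circ N$ has the following property:
\begin{equation}\label{weight}
R\longmapsto R^{1-n}\int\Phi(x/R)E\,dx\quad\text{is non-decreasing for all solutions.}
\end{equation}
Indeed, this quantity equals $\int_0^\infty|\varphi'(t)|t^{n-1}\E_K(tR)\,dt$.

\begin{lemma}\label{max}
Let $\Phi\in C_c(\R^n)$ satisfy~\eqref{weight}. Suppose that, for some solution, the measures $R\,E(Rx)\,dx$ converge weakly to $\mu$ as $R\to\infty$. Then $y\mapsto\int\Phi(x-y)\,d\mu(x)$ attains its maximum at $y=0$.
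\end{lemma}

\begin{proof}
Translates of solutions are solutions. So, for $R'>R$,
$$
R^{1-n}\int\Phi\Big(\frac{x-Ry}R\Big)E\,dx\le(R')^{1-n}\int\Phi\Big(\frac{x-Ry}{R'}\Big)E\,dx .
$$
Let $R'\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{lemma}\label{sym}
Let $H$ be uniformly elliptic, not necessarily even. If $\E_K$ is non-decreasing for all solutions, then $K=-K$.
\end{lemma}

\begin{proof}
If $H(\xi)=1$, then $U(\langle\xi,x\rangle)$ is a solution, and $\mu$ is a multiple of the surface measure of the hyperplane orthogonal to $\xi$. Apply Lemma~\ref{max} and let $\varphi$ increase to $1_{[0,1)}$. We find that, in each family of parallel hyperplanes, the one through $0$ cuts $K$ in a section of maximal volume. By a theorem of Makai, Martini and \'Odor~\cite{MMO00}, a convex body with this property is symmetric about $0$.
\end{proof}

The solutions with six ends give much more information.

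\begin{proposition}\label{key}
Let $n=2$, and let $H$ be even and uniformly elliptic. If an even function $\Phi\in C_c^3(\R^2)$ satisfies~\eqref{weight}, then
\begin{equation}\label{ray}
\int_0^\infty\nabla\Phi(t\tau)\,dt=-\Phi(0)\,\nabla\log H^\perp(\tau)\qquad\text{for all }\tau\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
The field $Y(\tau):=H^\perp(\tau)\int_0^\infty\nabla\Phi(t\tau)\,dt$ is odd, $0$-homogeneous and of class $C^2$. By Lemma~\ref{max} and~\eqref{blow}, $\sum_\tau Y(\tau)=0$ for each configuration given by Proposition~\ref{six}. Let $y(s)$ be a component of $Y(1,s)$, and put $\gamma:=y'/h''\in C^1$. Then
\begin{equation}\label{mv}
\Big(\int_{s_3^-}^{s_1^+}-\int_{s_2^+}^{s_2^-}+\int_{s_1^-}^{s_3^+}\Big)\gamma\,h''\,ds=0 .
\end{equation}
By~\eqref{bal}, the same relation holds with any affine function in place of $\gamma$.

We claim that $\gamma$ is affine on $[-1,1]$. For a subinterval $I$, let $\Omega(I)$ be $|I|^{-1/2}$ times the distance in $C^0(I)$ from $\gamma$ to the affine functions. This quantity is bounded. If the claim fails, there are intervals $I_i$ with
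$$
|I_i|\le1/i,\qquad\Omega(I_i)\ge\tfrac12\sup_{|I|\le1/i}\Omega(I)>0 .
$$
Subtract from $\gamma$ its best affine approximation on $I_i$, rescale $I_i$ to $[-1,1]$, and normalize. We get functions $\gamma_i$ whose norm and distance from the affine functions both equal $1$. On each subinterval $I$, that distance is at most $2|I|^{1/2}$. By Campanato's characterization of H\"older spaces, the $\gamma_i$ are bounded in $C^{0,1/2}([-1,1])$. So a subsequence converges uniformly to a function $\gamma_\infty$ which is not affine.

Now use~\eqref{mv} inside $I_i$, with $\theta$ proportional to $|I_i|$ and with $\delta\to0$. In the limit,
$$
\Big(\int_{-5}^{-4}-\int_{-1}^1+\int_4^5\Big)\gamma_\infty(s+\vartheta t)\,dt=0\qquad\text{whenever }\vartheta>0,\ |s|+5\vartheta<1 .
$$
The functional in brackets annihilates $1$ and $t$, and it takes the value $40$ on $t^2$. After mollifying $\gamma_\infty$, a Taylor expansion in $\vartheta$ gives $\gamma_\infty''=0$. This contradiction proves the claim.

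Hence $y$ is a linear combination of $1$, $h'$ and $h-sh'$. In other words, $Y=Y_0+M\nabla H^\perp$ on an arc of $S^1$ of length $\pi/2$, for some vector $Y_0$ and some matrix $M$. Rotating the coordinates, we obtain the same on every such arc. The function $1$ and the two components of $\nabla H^\perp$ are linearly independent on every arc. So $Y_0$ and $M$ are the same on the whole circle, and $Y_0=0$ because $Y$ is odd.

Let $\tilde Y:=Y+\Phi(0)\nabla H^\perp=\tilde M\nabla H^\perp$, where $\tilde M=M+\Phi(0)I$. From the definition of $Y$ we get $\langle\tilde Y(\tau),\tau\rangle=0$. The field $\tilde Y/H^\perp$ is a superposition of gradients, so its circulation along $S^1$ is zero. Being tangent to $S^1$, it must vanish somewhere. Thus $\tilde M$ is singular, and $\tilde Y$ takes values in a fixed line. A continuous tangent field on $S^1$ with this property is zero. This is~\eqref{ray}.
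\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
In the two cases listed, $\E_K$ is non-decreasing for all $B$ and $F$. For $n=2$ this is Theorem~\ref{plane}. For quadratic $H^2$ it follows from~\eqref{id}, since then
\begin{equation}\label{quad}
\langle\nabla H(\xi),\nabla H^*(x)\rangle=\frac{\langle\xi,x\rangle}{H(\xi)H^*(x)} .
\end{equation}

Conversely, assume that $\E_K$ is non-decreasing for all solutions of the model equation. By Lemma~\ref{sym}, $N$ is even. If $n=2$, then~\eqref{ray} with $\Phi=\varphi\circ N$ reads $\nabla\log N=\nabla\log H^\perp$, as required.

Let $n\ge3$. Choose orthonormal coordinates and write $x=(x',x'')\in\R^2\times\R^{n-2}$. Planar solutions for the anisotropy $\tilde H(\xi'):=H(\xi',0)$ are solutions in $\R^n$. Therefore
$$
\Phi(x'):=\int_{\R^{n-2}}\varphi(N(x',x''))\,dx''
$$
satisfies the hypotheses of Proposition~\ref{key} for $\tilde H$. Let $z=(z',z''):=\nabla H(e_2)$. The vector $z'=\nabla\tilde H(e_2)$ is orthogonal to $\nabla\tilde H^\perp(e_1)$, and derivatives in $x''$ integrate to zero. So~\eqref{ray} gives
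$$
0=\int_0^\infty\langle\nabla\Phi(te_1),z'\rangle\,dt=\int_{\{x_2=0,\ x_1>0\}}\varphi'(N)\langle\nabla N,z\rangle\,d\mathcal H^{n-1}.
$$
Pass to polar coordinates, and let $e_1$ vary with $e_2$ fixed. We see that the odd function $N^{1-n}\langle\nabla N,z\rangle$ has zero integral on every hemisphere of the unit sphere of $\{x_2=0\}$. A continuous odd function with this property vanishes, by Funk's theorem~\cite[Section~3.4]{Gr96}. Since $e_2$ was arbitrary,
\begin{equation}\label{orth}
\langle\nabla N(x),\nabla H(\xi)\rangle=0\qquad\text{whenever }\langle x,\xi\rangle=0,\quad x,\xi\ne0 .
\end{equation}

By convexity, the projection along $\nabla H(\xi)$ onto the hyperplane orthogonal to $\xi$ has norm one with respect to $N$. The Blaschke--Kakutani theorem states that, in dimension at least three, a norm admitting such a projection onto every hyperplane comes from an inner product; see~\cite{J47}. So $N(x)^2=\langle M^{-1}x,x\rangle$ for a symmetric positive definite $M$. Then~\eqref{orth} says that $\nabla H(\xi)$ is parallel to $M\xi$. Thus $H$ is constant on $\{\langle M\xi,\xi\rangle=1\}$. Hence $H^2$ is quadratic and $N$ is a multiple of $H^*$.
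\end{proof}

\begin{proof}[Proof of Theorem~\ref{wulff}]
The implication (c)$\Rightarrow$(a) is~\cite[Theorem~1.1]{CFV16}, and it also follows from~\eqref{id}. Clearly (a) implies~(b). If (b) holds, then $W_1$ is symmetric by Lemma~\ref{sym}. So $H$ is even, and Theorem~\ref{shape} with $K=W_1$ gives~(d). Finally, (d) implies~(c), by Lemma~\ref{sign} when $n=2$ and by~\eqref{quad} when $n\ge3$.
\end{proof}

\end{document}
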